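\documentclass[aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}

\title{A Cardy-like formula for rotating Lovelock black holes in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schwarzschild entropy can be written as a Cardy-like function of
the black hole mass and of the mass of a gravitational soliton. We
extend this formula to black holes with all their independent angular
momenta, in any dimension $d\geq4$, with Lovelock terms of every
order. The extension holds to first order in the Lovelock couplings,
at arbitrary spins, and its only input is the mass of the static
soliton. It follows from an extremization formula which also allows a
negative cosmological constant and whose error is simultaneously of
second order in the couplings and of fourth order in the spins. The
derivation rests on an exact evaluation of the Lovelock action on
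rotating metrics with an arbitrary radial profile. The known
Gauss--Bonnet corrections are recovered, and those of all the higher
Lovelock terms are obtained in closed form.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

Black hole thermodynamics \cite{BH} is expected to be the
coarse-grained description of a quantum system. One of the few
quantitative tests of this idea is the Cardy formula, which accounts
for the entropy of three-dimensional AdS black holes \cite{Cardy}. It
needs a single number from the theory, the energy of the ground
state. In gravity this number is the mass of the soliton obtained from
the static black hole by a double Wick rotation \cite{CMT}. In this
form the formula extends to Lifshitz and hyperscaling-violating black
holes \cite{GTT} and to boosted planar horizons \cite{BGH}.

Hassaine \cite{Has} carried this approach over to negative heat
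capacity. For a static black hole of mass ${\cal M}$ whose entropy
scales as $T^\alpha$, he proposed
\begin{equation}
{\cal S}_C=\frac{2\pi(\alpha+1)}{\alpha}\,
\big|\alpha\,{\cal M}_{\rm sol}\big|^{\frac1{\alpha+1}}\,
{\cal M}^{\frac{\alpha}{\alpha+1}},
\label{SC}
\end{equation}
and verified it for the Schwarzschild solution, where $\alpha=2-d$. He
also noticed, without a derivation, a substitution that produces the
four-dimensional Kerr entropy. Rotation in higher dimensions and
Lovelock gravity \cite{Lov} were left as open problems. More recent
Cardy-like formulas deal with solitons carrying further charges and
with three-dimensional Lovelock-type theories \cite{recent}.

Each of these two problems can be studied with exact solutions, those
of Myers and Perry \cite{MP} for the first and the static Lovelock
black holes \cite{static,CTZ} for the second. Their combination is
harder, since no rotating Lovelock black hole with a spherical horizon
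is known in closed form for generic couplings. The solutions are known
to linear order in the spin \cite{slow}. At arbitrary spins, the
method of Reall and Santos \cite{RS} has given the leading
curvature-squared correction to the free energy in every dimension,
first in flat space \cite{WL} and then in AdS \cite{LL}. The next
order in derivatives has been reached for two equal spins in five
dimensions \cite{Lap}, where the cubic Lovelock term vanishes. To our
knowledge, no formula for general dimension and spins is available for
any Lovelock term beyond Gauss--Bonnet.

Here we treat all Lovelock orders, all dimensions $d\geq4$ and all
$n=\lfloor(d-1)/2\rfloor$ angular momenta ${\cal J}_i$ together. We
expand the Lovelock action around its vacuum,
\begin{equation}
I=-\frac1{16\pi G}\int d^dx\sqrt g\,\Big[R+\frac{(d-1)(d-2)}{\ell^2}
+\sum_{k=2}^{\lfloor d/2\rfloor}\lambda_k{\cal L}_k\Big]+I_\partial,
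\qquad
{\cal L}_k=\frac1{2^k}\,\delta^{c_1\cdots c_{2k}}_{b_1\cdots b_{2k}}
F^{b_1b_2}_{c_1c_2}\cdots F^{b_{2k-1}b_{2k}}_{c_{2k-1}c_{2k}},
\label{action}
\end{equation}
where $F^{ab}_{cd}=R^{ab}_{cd}+\ell^{-2}\delta^{ab}_{cd}$, and
$\ell=\infty$ is the asymptotically flat case. The term $I_\partial$
contains the Gibbons--Hawking term and the vacuum subtraction. Sums
over $k$ will start at $k=1$, with $\lambda_1=1$, while $O(\lambda)$
refers to the couplings with $k\geq2$.

Take first $\ell=\infty$ and write
${\cal M}_{\rm sol}=\sum_km_k+O(\lambda^2)$, where $m_1$ is the
Einstein value and $m_k$ is the term linear in $\lambda_k$. In the
variables
\begin{equation}
x=\frac{d-2}{d-3}\,\frac{\cal S}{2\pi{\cal M}},\qquad
j_i=\frac{d-2}{d-3}\,\frac{{\cal J}_i}{\cal M},\qquad
P=x^{d-3}\prod_{i=1}^n\Big(1+\frac{j_i^2}{x^2}\Big),
\end{equation}
we will show that the entropy ${\cal S}$ obeys the Cardy-like formula
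\begin{equation}
\boxed{\;{\cal M}=(d-2)\sum_k m_k\,P_k+O(\lambda^2)\;},\qquad
P_k=\frac{P^k\,\partial_x\big[P^{-k}\,(x^{-1}\partial_x)^{k-1}(xP)\big]}
{[d-k(d-1)]\,\prod_{l=1}^{k-1}(d-2l)} .
\label{main}
\end{equation}
The functions $P_k$ are universal, with $P_1=P$, so the theory enters
only through the static soliton. Keeping $k=1$ and setting
${\cal J}_i=0$ gives back (\ref{SC}) with $\alpha=2-d$.

Equation (\ref{main}) is a consequence of a stronger statement, valid
also for finite $\ell$. Let $\omega$ be the volume of the unit
$(d-2)$-sphere, and put $D=r^{-1}\partial_r$, $\gamma=1+r^2/\ell^2$,
$\Xi_i=1-a_i^2/\ell^2$ and $\Xi=\prod_i\Xi_i$. Define
\begin{equation}
{\cal A}=r^{d-2}\prod_{i=1}^n\Big(1+\frac{a_i^2}{r^2}\Big),\qquad
V_j=\omega\,c_j\,D^j{\cal A},\qquad c_j=\prod_{l=1}^j(d-1-2l),
\label{V}
\end{equation}
\begin{equation}
E(r,a)=\frac1{16\pi G\,\Xi}\Big[\sum_k\lambda_k\,\partial_r(\gamma^kV_{k-1})
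-\frac{2rV_0}{\ell^2}\Big],\qquad
S(r,a)=\frac1{4G\,\Xi}\sum_kk\lambda_k\gamma^{k-1}V_{k-1}.
\end{equation}
Then the Gibbs free energy is
\begin{equation}
\boxed{\;{\cal G}(T,\Omega)=\mathop{\rm ext}_{r,a}\,\big[E-TS\big]
+O(\lambda^2\Omega^4)\;}\qquad\text{at fixed}\quad
\Omega_i=\frac{\gamma\,a_i}{r^2+a_i^2}.
\label{ext}
\end{equation}
The error term means that the formula is correct (i) to first order in
the couplings at any spins, and (ii) through third order in the spins
at any couplings. After a Legendre transform, it says that the entropy
is the extremum of $S$ subject to
${\cal M}=E+\sum_i\Omega_i{\cal J}_i$.

We work under the usual assumptions of perturbative black hole
thermodynamics \cite{RS,WL,LL,Lap}. The free energy is ${\cal G}=TI$
on the Euclidean solution \cite{GH}, and the nonextremal solutions
considered form a single branch, smooth in $\lambda_k$, $T$ and
$\Omega_i$. The vacuum and the extremum in (\ref{ext}) are taken to be
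nondegenerate, as they generically are. No modular invariance is
assumed.

In Sec.~II we evaluate the action exactly on a family of rotating
metrics. In Sec.~III we deduce (\ref{ext}), compute the soliton masses
and obtain (\ref{main}). Checks, applications and limitations are
collected in the last section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lovelock action of rotating metrics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\nu_i$ be direction cosines, $\sum_i\nu_i^2=1$. For even $d$
there is an extra cosine $\nu_{n+1}$, with $a_{n+1}=0$ and no
azimuthal angle. For an arbitrary function $\psi(r)$ we set
\begin{equation}
\rho(r)=r^2{\cal A}(r)\sum_i\frac{\nu_i^2}{r^2+a_i^2},\qquad
H=\frac{\psi{\cal A}}{\rho},\qquad W=\sum_i\frac{\nu_i^2}{\Xi_i},
\end{equation}
and consider
\begin{align}
ds^2={}&-W\gamma\,dt^2
+H\Big(Wdt-\sum_i\frac{a_i\nu_i^2d\phi_i}{\Xi_i}\Big)^2
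+\frac{\rho\,dr^2}{{\cal A}\,(\gamma-\psi)}\nonumber\\
&+\sum_i\frac{r^2+a_i^2}{\Xi_i}\,(d\nu_i^2+\nu_i^2d\phi_i^2)
-\frac1{\ell^2W\gamma}\Big(\sum_i\frac{r^2+a_i^2}{\Xi_i}\,\nu_id\nu_i\Big)^2 .
\label{metric}
\end{align}
For $\psi=\mu r/{\cal A}$ with constant $\mu$ this is the Kerr--AdS
metric \cite{GLPP,GPP}, and for $\psi=0$ it is the vacuum. Letting the
mass depend on $r$ is an idea that goes back to G\"urses and G\"ursey
\cite{GG}. We require $\psi{\cal A}/r=\mu+O(r^{-2})$ at infinity, with
the corresponding decay of derivatives. The family then also contains
the static Lovelock black holes \cite{static}, at $a_i=0$.

The volume element is $\Xi^{-1}\rho\,dt\,dr\,d\omega$, where $d\omega$
is the round measure. The outermost zero of $\gamma-\psi$ is a Killing
horizon, with the angular velocities written in (\ref{ext}) and with
\begin{equation}
\psi=\gamma,\qquad\psi'=\gamma'-4\pi T .
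\label{hor}
\end{equation}
The aim of this section is to prove that, for every $\psi$ and
$1\leq k\leq d/2$,
\begin{equation}
\int d\omega\,\rho\,{\cal L}_k=\partial_r^2\big(\psi^k\,V_{k-1}\big).
\label{key}
\end{equation}
By continuity we may assume that $a_1^2,\dots,a_n^2$ are distinct and
nonzero.

\medskip\noindent\emph{The curvature.}
As a polynomial in $r$, $\rho$ factorizes as $\prod_l(r^2+y_l^2)$,
with an extra factor $r$ for odd $d$. The $y_l$ are the angular
coordinates of Chen, L\"u and Pope \cite{CLP}. Their change of
coordinates involves neither $r$ nor $\mu$, so it brings
(\ref{metric}) to their canonical form with an arbitrary radial
function. The associated orthonormal frame splits into two-planes. One
plane, labelled $r$, has the coordinate $x_r=ir$, and the others,
labelled $l$, have $x_l=y_l$. For odd $d$ there is also a
one-dimensional block, which we include among the labels $l$ with
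$y_l=0$.

We use the algebra of double forms \cite{Kul}. It consists of two
copies of the exterior algebra, with product
$(\eta\otimes\eta')(\chi\otimes\chi')=(\eta\wedge\chi)\otimes(\eta'\wedge\chi')$
and trace $\tau(e^I\otimes e^J)=\delta^{IJ}$ on increasing
multi-indices. With ${\cal F}=\frac12F_{abcd}\,e^{ab}\otimes e^{cd}$
one has ${\cal L}_k=\tau({\cal F}^k)$. To a plane with frame $e^1,e^2$
we attach the elements
\begin{align*}
N&=e^1\otimes e^1+e^2\otimes e^2,& Z^3&=e^1\otimes e^2-e^2\otimes e^1,\\
Z^1&=e^{12}\otimes1+1\otimes e^{12},& Z^2&=i\,(e^{12}\otimes1-1\otimes e^{12}).
\end{align*}
They commute, their triple products vanish, and
\begin{equation}
NZ^a=0,\qquad Z^aZ^b=\delta^{ab}N^2,\qquad
\tau(N)=\tau(N^2)=2,\qquad\tau(Z^a)=0 .
\label{alg}
\end{equation}
The one-dimensional block has $N=e\otimes e$, $N^2=0$, $\tau(N)=1$ and
$\vec Z=0$. The trace factorizes over the blocks.

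Hamamoto, Houri, Oota and Yasui computed the curvature of the
canonical metrics without imposing field equations; see Eqs.~(2.6) and
(3.5) of Ref.~\cite{HHOY}. It is linear in a single function, whose
$\psi$-dependent part is here $H$. In our notation their result reads
\begin{gather}
{\cal F}=\sum_\mu K_\mu N_\mu^2+\sum_{\mu\neq\nu}
\big(K_{\mu\nu}N_\mu N_\nu-L_{\mu\nu}\vec Z_\mu\cdot\vec Z_\nu\big),\\
K_\mu=-\tfrac12\partial_\mu^2H,\qquad
K_{\mu\nu}=-\frac{(x_\mu\partial_\mu-x_\nu\partial_\nu)H}{2(x_\mu^2-x_\nu^2)},\qquad
L_{\mu\nu}=\frac{(x_\nu\partial_\mu-x_\mu\partial_\nu)H}{2(x_\mu^2-x_\nu^2)},
\nonumber
\end{gather}
where $\mu,\nu$ run over the blocks and
$\partial_\mu=\partial/\partial x_\mu$. Put
\[
s_l=\frac r{r^2+y_l^2},\qquad u_l=\frac{y_l}{r^2+y_l^2},\qquad
\text{so that}\quad s_l'=u_l^2-s_l^2,\quad u_l'=-2s_lu_l .
\]
Since $\partial H/\partial y_l=-2u_lH$, the components are
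\begin{gather*}
K_r=\tfrac12H'',\qquad K_{rl}=\tfrac12s_lH'+u_l^2H,\qquad
L_{rl}=i\big(\tfrac12u_lH'-s_lu_lH\big),\\
K_l=(s_l^2-3u_l^2)H,\qquad K_{lm}=s_ls_mH,\qquad L_{lm}=u_lu_mH .
\end{gather*}
We collect them with the help of two algebra-valued four-vectors,
\[
X=\sum_l\big(s_lN_l,\;u_l\vec Z_l\big),\qquad
Y=\sum_l\big(u_l^2N_l,\;-s_lu_l\vec Z_l\big),
\]
using the product $X\cdot Y=X_0Y_0-\vec X\cdot\vec Y$. With
$Q=X\cdot X$ and $C=H'X+2HY$,
\begin{equation}
{\cal F}=HQ+\tfrac12H''N_r^2+N_rC_0-i\vec Z_r\cdot\vec C .
\label{F}
\end{equation}
Taking the trace over the plane $r$ with (\ref{alg}) gives
\begin{equation}
{\cal L}_k=\tau\Big[(HQ)^k+k(HQ)^{k-1}(H''+2C_0)
+k(k-1)(HQ)^{k-2}\,C\cdot C\Big].
\label{Lk}
\end{equation}

\medskip\noindent\emph{The radial identity.}
We show next that, pointwise on the sphere,
\begin{equation}
\rho\,{\cal L}_k=\partial_r^2\big[H^k\rho\,\tau(Q^{k-1})\big].
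\label{radial}
\end{equation}
The products in (\ref{alg}) are homogeneous and invariant under $O(4)$
acting on $(N,\vec Z)$. Each plane therefore carries the following
derivations: the degree ${\rm deg}_l$ in its generators, and
\[
\delta^a_l:\ N\mapsto-Z^a,\ Z^b\mapsto\delta^{ab}N;\qquad
\varepsilon^a_l:\ N\mapsto0,\ Z^b\mapsto\epsilon^{abc}Z^c .
\]
The one-dimensional block carries only the degree. Let $d_l$ be the
dimension of block $l$. Testing on the basis $1,N,Z^a,N^2$, one finds
for any $f$ in the algebra they generate
\[
\tau(N_lf)=\tau\big((d_l-{\rm deg}_l)f\big),\qquad
\tau(Z_l^af)=\tau(\delta_l^af),\qquad\tau(\varepsilon^a_lf)=0 .
\]
Define $\nabla=\partial_r+\sum_ls_l\,{\rm deg}_l$,
$\vec\delta=\sum_lu_l\vec\delta_l$ and
$\vec\varepsilon=\sum_ls_l\vec\varepsilon_l$. Since
$\rho'/\rho=\sum_ld_ls_l$, it follows that
\begin{equation}
\partial_r\big[\rho\,\tau(f)\big]=\rho\,\tau\big[(X_0+\nabla)f\big],\qquad
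\tau(\vec Xf)=\tau(\vec\delta f),\qquad\tau(\vec\varepsilon f)=0 .
\label{parts}
\end{equation}
These derivations act on $X$ as
\begin{equation}
\nabla X=Y,\qquad\delta^aX_0=Y^a,\qquad\delta^aX^b=\delta^{ab}Y_0,\qquad
\varepsilon^aX_0=0,\qquad\varepsilon^aX^b=-\epsilon^{abc}Y^c .
\label{act}
\end{equation}
The operator
${\cal D}=\nabla^2-\vec\delta^{\,2}+\vec\varepsilon^{\,2}$ annihilates
$X$, because
\[
\nabla^2X_0=\vec\delta^{\,2}X_0=-3\sum_ls_lu_l^2N_l,\qquad
\big(\nabla^2,\vec\delta^{\,2},\vec\varepsilon^{\,2}\big)X^a
=\sum_l\big(2s_l^2u_l-u_l^3,\,-u_l^3,\,-2s_l^2u_l\big)Z_l^a .
\]
By (\ref{act}) and the chain rule, ${\cal D}$ acts on polynomials in
$X$ as the second-order operator with symbol
\[
(\sigma_0Y_0+\vec\sigma\cdot\vec Y)^2-(\sigma_0\vec Y+\vec\sigma\,Y_0)^2
+(\vec\sigma\times\vec Y)^2=(\sigma_0^2-\vec\sigma^2)\;Y\cdot Y .
\]
This is $Y\cdot Y$ times the four-dimensional wave operator, so
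${\cal D}Q^j=4j(j+1)Q^{j-1}\,Y\cdot Y$.

Equations (\ref{parts}) and (\ref{act}) also give
\[
\tau(X_0^2f)=\tau\big[(Q+3Y_0+\vec X\cdot\vec\delta)f\big],\qquad
\tau(\nabla^2f)=\tau\big[({\cal D}+\vec X\cdot\vec\delta)f\big],\qquad
(X_0\nabla+\vec X\cdot\vec\delta)\,Q=2Y_0Q .
\]
Using $(X_0+\nabla)^2=X_0^2+Y_0+2X_0\nabla+\nabla^2$, we obtain
\begin{align*}
\partial_r\big[\rho\,\tau(Q^j)\big]
&=\rho\,\tau\big[X_0Q^j+2jQ^{j-1}X\cdot Y\big],\\
\partial_r^2\big[\rho\,\tau(Q^j)\big]
&=\rho\,\tau\big[Q^{j+1}+4(j+1)Y_0Q^j+4j(j+1)Q^{j-1}Y\cdot Y\big].
\end{align*}
Now insert $C=H'X+2HY$ in (\ref{Lk}) and take $j=k-1$. In
$\rho{\cal L}_k$, the terms in $H''$ and $H'^2$ add up to
$(H^k)''\rho\,\tau(Q^j)$. The terms linear in $H'$ are $2(H^k)'$ times
the first line above, and the remaining terms are $H^k$ times the
second. This proves (\ref{radial}).

\medskip\noindent\emph{The angular integral.}
We first express $\tau(Q^j)$ through $\rho$. One has
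$\tau(Q^j)=\Box^j\Phi|_{\sigma=0}$, where
$\Box=\partial_{\sigma_0}^2-\partial_{\vec\sigma}^2$ and, by
(\ref{alg}),
\[
\Phi=\tau\big(e^{\sigma_0X_0+\vec\sigma\cdot\vec X}\big)
=\prod_l\big[(1+s_l\sigma_0)^2+u_l^2\vec\sigma^2\big]^{d_l/2}.
\]
This is a symmetric polynomial in
$\sigma_\pm=\sigma_0\pm|\vec\sigma|$. On such functions
$\Box=(\sigma_+-\sigma_-)^{-1}\,4\partial_+\partial_-\,(\sigma_+-\sigma_-)$,
and hence
\[
\tau(Q^j)=-\tfrac12\,4^jj!\,(j+1)!\;\mathop{\rm Res}_{\sigma_\pm=0}\,
\frac{(\sigma_+-\sigma_-)^2\,\Phi\;d\sigma_+d\sigma_-}{(\sigma_+\sigma_-)^{j+2}} .
\]
Near $p=q=r$ substitute $\sigma_\pm=(p\mp r)(q\pm r)/r$, and write
$\zeta_z=z^2-r^2$. The identity
$(y^2+pq)^2+y^2(p-q)^2=(y^2+p^2)(y^2+q^2)$ gives
$\Phi=\rho(p)\rho(q)/\rho(r)^2$, while
\[
\sigma_+\sigma_-=\frac{\zeta_p\zeta_q}{r^2},\qquad
(\sigma_+-\sigma_-)^2d\sigma_+d\sigma_-
=\frac2r\,(\zeta_p-\zeta_q)\Big(\frac1q-\frac1p\Big)d\zeta_p\,d\zeta_q .
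\]
Let $[f]_i=D^if/(2^ii!)$ denote the coefficient of $\zeta_z^i$ in
$f(z)$, and set $A_i=[\rho(z)]_i$ and $B_i=[\rho(z)/z]_i$. The residue
becomes
\begin{equation}
\tau(Q^j)=2^{2j+1}j!\,(j+1)!\;\frac{r^{2j+3}}{\rho^2}\,
\big(A_{j+1}B_j-A_jB_{j+1}\big).
\label{wr}
\end{equation}

To integrate (\ref{wr}) we extend $\rho$ from the sphere to a
quadratic form on $\mathbb R^{d-1}$,
\[
\rho(z)=z\Delta(z)\sum_{I=1}^{d-1}\frac{\xi_I^2}{z^2+b_I},\qquad
\Delta(z)=z{\cal A}(z)=\prod_I(z^2+b_I)^{1/2}.
\]
The list $b_I$ contains each of $a_1^2,\dots,a_n^2$ twice, and one
zero if $d$ is even. Let $w=\sum_I\xi_I^2/(r^2+b_I)$, so that
$\rho=r\Delta w$. Introduce the vector fields
$\hat A_i=\frac14\,{\rm grad}\,A_i$ and
$\hat B_i=\frac14\,{\rm grad}\,B_i$, which satisfy
$\hat A_i(\xi^2)=A_i$, $\hat B_i(\xi^2)=B_i$ and
$\hat A_i(B_i)=\hat B_i(A_i)$. From
\[
(r^2+b)\Big[\frac f{z^2+b}\Big]_{i+1}+\Big[\frac f{z^2+b}\Big]_i=[f]_{i+1},
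\qquad\frac{\partial\ln\Delta}{\partial\zeta_z}=\frac12\sum_I\frac1{z^2+b_I},
\]
one reads off
\begin{align*}
\hat B_i(w)&=[\Delta]_{i+1}w-B_{i+1},&
{\rm div}\,\hat B_i&=(i+1)[\Delta]_{i+1},\\
\hat A_i(w)&=[z\Delta]_{i+1}w-A_{i+1},&
{\rm div}\,\hat A_i&=(i+1)[z\Delta]_{i+1}-\tfrac12[{\cal A}]_i .
\end{align*}
Consequently
\[
{\rm div}\,\frac{\hat B_i}{w^{i+1}}=\frac{(i+1)B_{i+1}}{w^{i+2}},\qquad
{\rm div}\,\frac{\hat A_i}{w^{i+1}}=\frac{(i+1)A_{i+1}}{w^{i+2}}
-\frac{[{\cal A}]_i}{2w^{i+1}} .
\]

Let $\langle\cdot\rangle$ be the normalized average with weight
$e^{-\xi^2}$. Integration by parts gives
$\langle{\rm div}\,v\rangle=\langle v(\xi^2)\rangle$. The fields $v$
used below are $O(|\xi|^{1-2j})$ at the origin, and
$2j=2k-2<d-1$, so the origin does not contribute. Choosing
$v=\hat B_i/w^{i+1}$ for $i=0,\dots,j-1$, and starting from
$B_0=\Delta w$, we get $\langle B_j/w^{j+1}\rangle=\Delta/j!$.
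Choosing next $v=(B_j\hat A_j-A_j\hat B_j)/w^{j+1}$, for which
$v(\xi^2)=0$, we get
\[
(j+1)\Big\langle\frac{A_{j+1}B_j-A_jB_{j+1}}{w^{j+2}}\Big\rangle
=\frac{[{\cal A}]_j}2\,\frac{\Delta}{j!}.
\]
With (\ref{wr}) this reads
$\langle\rho^{-j}\tau(Q^j)\rangle=2^j{\cal A}^{-j-1}D^j{\cal A}$. The
averaged function is homogeneous of degree $-2j$ in $\xi$, and
$\langle|\xi|^{-2j}\rangle=2^j/c_j$. Therefore
\begin{equation}
\int d\omega\,\rho^{-j}\,\tau(Q^j)=\frac{V_j}{{\cal A}^{j+1}} .
\label{ang}
\end{equation}
Since $H=\psi{\cal A}/\rho$, Eqs.~(\ref{radial}) and (\ref{ang}) prove
(\ref{key}).

\medskip\noindent\emph{The action.}
The Einstein part of the Lagrangian is ${\cal L}_1-2(d-1)/\ell^2$, and
$(d-1)\int d\omega\,\rho=\partial_r(rV_0)$. By (\ref{key}), the whole
bulk integrand is a total radial derivative after the angular
integration. On a metric that is regular at temperature $T$, the
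horizon endpoint gives
\begin{equation}
TI=\frac1{16\pi G\,\Xi}\Big[\sum_k\lambda_k\,\partial_r(\psi^kV_{k-1})
-\frac{2rV_0}{\ell^2}\Big]=E(r,a)-T\,S(r,a),
\label{onfam}
\end{equation}
where $r$ is now the horizon radius and (\ref{hor}) has been used.

Nothing is added by infinity. For $k\geq2$ the endpoint terms decay as
$r^{-(k-1)(d-1)}$. The surface terms produced by varying ${\cal L}_k$
also vanish, since they contain both $F$ and a decaying variation, so
no boundary action is needed for them (compare \cite{RS,HMLP}). The
Einstein endpoint and $I_\partial$ depend on $\psi$ only through its
asymptotic coefficient $\mu$, and their sum per unit time may thus be
evaluated on Kerr--AdS. There the horizon term alone equals the known
value of $TI$, namely
$\omega{\cal A}(1-r^2/\ell^2)/(16\pi G\,\Xi\,r)$ \cite{GPP}, so this
sum is zero. Hence (\ref{onfam}) is the exact action on the whole
family. It does not depend on the profile $\psi$ outside the horizon.

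%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lovelock solitons and the Cardy-like formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first establish (\ref{ext}). At fixed $T$ and $\Omega_i$, the
function $E-TS$ is the restriction of $TI$ to the family
(\ref{metric}). It is therefore stationary at any solution of the
field equations that belongs to the family.

(i) At $\lambda=0$ the solution is Kerr--AdS, which belongs to the
family. Because the Einstein action is stationary, the first-order
change of ${\cal G}$ is the value of the new terms on this metric
\cite{RS}. The first-order change of a nondegenerate extremum of
$E-TS$ is the value of the same terms at the same point. This proves
(i), and (\ref{onfam}) gives the correction explicitly:
\begin{equation}
\delta{\cal G}=\sum_{k\geq2}{\cal G}_k,\qquad
{\cal G}_k=\frac{\lambda_k\,\omega\,c_{k-1}}{16\pi G\,\Xi}
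\Big(\frac{\gamma{\cal A}}r\Big)^k
\partial_r\Big[\Big(\frac r{\cal A}\Big)^kD^{k-1}{\cal A}\Big].
\label{dG}
\end{equation}
Here $r$ and $a_i$ are the parameters of the Einstein black hole with
the given $T$ and $\Omega_i$.

(ii) Keep the couplings finite and let $\Omega_i=O(\epsilon)$. Let
$g_t$ be the metric (\ref{metric}) with the profile $\psi$ of the
exact static solution at temperature $T$, and with $a_i=O(\epsilon)$
adjusted to $\Omega_i$. Then $u_l=O(\epsilon)$,
$s_l=1/r+O(\epsilon^2)$ and $H=\psi+O(\epsilon^2)$. Up to
$O(\epsilon^2)$, the curvature (\ref{F}) differs from the static one
only by terms $\vec Z_r\cdot\vec Z_l$ of order $\epsilon$.

The Lovelock equations are linear combinations of
$\tau[(e^a\otimes e^b){\cal F}^k]$ with $k\geq0$, and a single factor
$\vec Z_r\cdot\vec Z_l$ does not contribute to them. Indeed, if $a$
and $b$ lie in different blocks, those blocks have odd total degree
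and zero trace. If they lie in the same block, at least one of the
planes $r,l$ supplies a factor $\tau(Z^cN^m)=0$. Thus $g_t$ solves the
field equations up to $O(\epsilon^2)$, in agreement with \cite{slow}.

The true solution is $g=g_t+h$ with $h=O(\epsilon)$. Expanding both
$I[g]$ and the condition $\delta I|_g(h)=0$ about $g_t$, we find
\[
I[g]-I[g_t]=\tfrac12\,\delta I|_{g_t}(h)+O(\epsilon^3)=O(\epsilon^3).
\]
Both actions are even in $\epsilon$ by time reversal, so the
difference is $O(\epsilon^4)$. Finally, once the $a_i$ are eliminated,
$E-TS$ is a function of $r$ and $\epsilon^2$. Its extremum lies within
$O(\epsilon^2)$ of the static radius, and the extremal value differs
from $TI[g_t]$ by $O(\epsilon^4)$. This completes the derivation of
(\ref{ext}).

We now set $\ell=\infty$ and turn to the soliton. As in \cite{Has}, it
is the double Wick rotation of the static solution, scaled so that its
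contractible circle has asymptotic length $2\pi$, and its mass is its
Euclidean action per unit Euclidean time. That time is a former
azimuthal angle, of period $2\pi$, and the Euclidean section is the
static black hole at $T=1/2\pi$. Hence
\begin{equation}
{\cal M}_{\rm sol}={\cal G}\big(T=1/2\pi,\ \Omega=0\big).
\label{Msol}
\end{equation}
At $a_i=0$ one has $V_{k-1}=\omega\,r^{d-2k}(d-2)!/(d-2k)!$, and the
Einstein extremum is at $r_s=(d-3)/2$. Equation (\ref{ext}) then gives
\begin{equation}
m_k=\frac{\lambda_k\,\omega}{16\pi G}\,\frac{(d-2)!}{(d-2k)!}\,
\big[d-k(d-1)\big]\Big(\frac{d-3}2\Big)^{d-2k-1}.
\end{equation}
The term $m_1$ is the soliton mass computed in \cite{Has}.

To obtain (\ref{main}), recall that the Myers--Perry solution has
\cite{MP}
\[
{\cal M}=\frac{(d-2)\,\omega{\cal A}}{16\pi G\,r},\qquad
{\cal J}_i=\frac{2{\cal M}a_i}{d-2},\qquad
{\cal S}=\frac{4\pi{\cal M}r}{d-2}.
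\]
At zeroth order, therefore, $x=r/r_s$, $j_i=a_i/r_s$ and
${\cal M}=(d-2)m_1P$. The function ${\cal G}_k$ in (\ref{dG}) is
homogeneous in $(r,a_i)$, so it is a constant multiple of $P_k$. At
$x=1$, $j_i=0$ one has $P_k=1$ and ${\cal G}_k=m_k$, and hence
${\cal G}_k=m_kP_k$.

By the Legendre transform, the first-order shift of ${\cal M}$ at
fixed ${\cal S}$ and ${\cal J}_i$ equals that of ${\cal G}$ at fixed
$T$ and $\Omega_i$. At fixed ${\cal S}$ and ${\cal J}_i$ we also have
$P\propto{\cal M}^{3-d}$. The function ${\cal M}/(d-2)-m_1P$ thus
vanishes at the Einstein mass, with derivative
$\frac1{d-2}+\frac{d-3}{d-2}=1$. It follows that
\[
\frac{\cal M}{d-2}-m_1P=\sum_{k\geq2}m_kP_k+O(\lambda^2),
\]
which is (\ref{main}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments and concluding remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two extensions asked for in \cite{Has} appear as special cases. In
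Einstein gravity (\ref{main}) is exact, and it puts the Myers--Perry
thermodynamics in the form
\begin{equation}
{\cal S}^{d-3}\prod_{i=1}^n\Big(1+\frac{4\pi^2{\cal J}_i^2}{{\cal S}^2}\Big)
={\cal S}_C^{\,d-3},
\end{equation}
with ${\cal S}_C$ given by (\ref{SC}) at $\alpha=2-d$. For $d=4$ and
$G=1$ the larger root is
${\cal S}=2\pi({\cal M}^2+\sqrt{{\cal M}^4-{\cal J}^2})$, which
explains the substitution noticed in \cite{Has}.

For finite couplings and $\ell=\infty$, slow rotation multiplies
$V_{k-1}$ by $1+\frac{d-2k}{d-2}\sum_ia_i^2/r^2$. Using the static
extremum condition, (\ref{ext}) reduces to
${\cal G}={\cal G}|_{\Omega=0}-{\cal M}r^2\sum_i\Omega_i^2/(d-2)+O(\Omega^4)$.
At fixed mass the entropy is thus lowered by
$(d-2)\sum_i{\cal J}_i^2/(4T{\cal M}r^2)$. The pure Lovelock black
holes of \cite{CTZ}, with $d\geq2k+2$, arise as $\lambda_k\to\infty$
at fixed $\lambda_k/G$. In this limit $T=(d-2k-1)/(4\pi kr)$,
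${\cal S}=4\pi k{\cal M}r/(d-2k)$ for the static solution, and
$\alpha=2k-d$. We obtain
\begin{equation}
{\cal M}_{\rm sol}=\frac{\lambda_k\,\omega}{16\pi G}\frac{(d-2)!}{(d-2k)!}
\Big(\frac{d-2k-1}{2k}\Big)^{d-2k-1},\qquad
{\cal S}={\cal S}_C-\frac{4\pi^2k^2(d-2)}{\alpha(\alpha+1)}\,
\frac{\sum_i{\cal J}_i^2}{{\cal S}_C}+O({\cal J}^4).
\end{equation}
In particular, (\ref{SC}) does not require an area law.

Equation (\ref{dG}) can be compared with independent results. Let
$e_p$ be the elementary symmetric polynomials of the $a_i^2/r^2$. For
$d=5$ and $k=2$ it gives
\[
{\cal G}_2=-\frac{\pi\lambda_2\gamma^2}{4G\,\Xi}\;
\frac{9+2e_1+e_1^2-22e_2-6e_1e_2+e_2^2}{1+e_1+e_2},
\]
which is the Weyl-squared term in Eq.~(28) of Ref.~\cite{LL}. For
$d=2k$ and $\ell=\infty$, the function $V_{k-1}=\omega\,(d-2)!$ is
constant. The entropy then shifts by a constant, as it must for a
topological term.

As an application, the limit $T\to0$ of (\ref{dG}) in flat space gives
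the first-order shift of the extremal mass at fixed angular momenta,
\begin{equation}
\delta{\cal M}_{\rm ext}=\frac{\omega\,r}{16\pi G}
\sum_{k\geq2}\lambda_k\,c_{k-1}\,D^k{\cal A}.
\end{equation}
This is a limit of the nonextremal thermodynamics, and it makes no
claim about the regularity of the extremal geometry. For two equal
spins in five dimensions it equals $\pi\lambda_2/G$, as found in
\cite{MLL}. The first new case is the cubic term in $d=7$, where
extremality means $e_3=e_1+2$ and
\[
\delta{\cal M}_{\rm ext}=\frac{3\pi^2\lambda_3}{2G}\,(e_2-6e_1-5).
\]
The bracket equals $-29$ for three equal spins, and it is positive
when two spins are much larger than the third. No sign of $\lambda_3$
therefore lowers the extremal mass for all angular momenta.

Two limitations should be stated. First, (\ref{ext}) is not exact in
general. It is algebraic in the spins, whereas the five-dimensional
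free energy at order $\lambda_2^2$ contains logarithms of the spin
\cite{Lap}. Capturing the terms of order $\lambda^2\Omega^4$ will
require a larger family than (\ref{metric}).

Second, our derivation is semiclassical and does not count states. The
invariance ${\cal Z}[\beta]={\cal Z}[(2\pi)^{1+\alpha}\beta^{-\alpha}]$
used to motivate (\ref{SC}) cannot supply such a count if it is read
as an exact identity. It multiplies $\ln(\beta/2\pi)$ by $-\alpha$, so
for $|\alpha|\neq1$ every continuous invariant function is constant.
What does hold is the equality (\ref{Msol}) of two Euclidean actions.
It would be interesting to find a microscopic origin for the functions
$P_k$, which allow the static soliton to determine the entropy at all
spins.

\end{document}
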